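\documentclass[12pt]{article}
\usepackage{mathrsfs,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{df}[theorem]{Definition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}
\newcommand{\proof}{\noindent{\it Proof:\ }}
\newcommand{\qed}{\hfill\hbox{\rule{6pt}{6pt}}\medskip}
\newcommand{\RR}{\mathbb R}
\newcommand{\BR}{\RR^d}
\newcommand{\hp}{H_{\rm p}}
\newcommand{\hf}{H_{\rm f}}
\newcommand{\hi}{H_{\rm I}}
\newcommand{\pf}{P_{\rm f}}
\newcommand{\FF}{\mathscr F}
\newcommand{\HH}{\mathscr H}
\newcommand{\DD}{\mathscr D}
\newcommand{\EE}{\mathscr E}
\newcommand{\ffin}{\FF_{\rm fin}}
\newcommand{\hfin}{\HH_{\rm fin}}
\newcommand{\hb}{\HH_{\rm b}}
\newcommand{\Cc}{C_{\rm c}^\infty}
\newcommand{\vp}{\hat\varphi}
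\newcommand{\ot}{\,\widehat\otimes\,}
\newcommand{\dd}{{\rm d}}
\newcommand{\Ran}{{\rm Ran}\,}
\renewcommand{\Re}{{\rm Re}}
\renewcommand{\Im}{{\rm Im}}

\title{\sc Necessary and sufficient conditions for the self-adjointness of the semi-relativistic Pauli-Fierz Hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We compare the operators
$$H=\sqrt{(p-A)^2+M^2}+V+\hf,\qquad \hp=\sqrt{p^2+M^2}+V,\qquad M\geq0,$$
where $V$ is any real measurable potential and the quantized field $A$ has any square integrable form factor $\vp/\sqrt\omega$. The operator sum $H$ is self-adjoint if and only if the operator sum $\hp$ is self-adjoint and bounded below. For $V\in L^2_{\rm loc}$, $H$ is essentially self-adjoint on the usual test vectors if and only if $\hp$ is. For the usual dispersion relations, the domain of a self-adjoint $H$ is that of the decoupled system if and only if $\vp/\omega\in L^2$. The main estimate says that $\sqrt{(p-A)^2+M^2}-\sqrt{p^2+M^2}$ obeys the standard bounds for $A$ itself, up to an absolute constant. Form sums and the model with a fixed total momentum are treated as well.
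\end{abstract}

\section{Introduction}
\subsection{Fundamental facts}
Hidaka and Hiroshima \cite{HH} proved that the semi-relativistic Pauli-Fierz (SRPF) Hamiltonian is self-adjoint for two classes of potentials and for sufficiently regular cutoff functions. The purpose of this paper is to determine all potentials for which it is self-adjoint, or essentially self-adjoint, assuming only what is needed to write the operator down.

Let $d\geq2$, and let $\FF$ be the Boson Fock space over $W=\oplus^{d-1}L^2(\BR)$, with vacuum $\Omega$ and number operator $N$. The polarization index $r=1,\dots,d-1$ is usually suppressed, and $\int\dd k$ includes the sum over it. Scalar products are anti-linear in the first entry. The operators $a^\dagger(f)$ and $a(f)$ are linear in $f$, and $\phi(f)$ is the self-adjoint closure of $a^\dagger(f)+a(\bar f)$. The total Hilbert space is $\HH=L^2(\BR)\otimes\FF=L^2(\BR;\FF)$. We put $p=-i\nabla_x$ and $\hf=d\Gamma(\omega)$, and omit identity factors in tensor products.

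Let $\ffin$ be the linear hull of $\Omega$ and of all $a^\dagger(h_1)\cdots a^\dagger(h_n)\Omega$ with $h_j\in\oplus^{d-1}\Cc(\BR)$. Let $\hfin=\Cc(\BR)\ot\ffin$ be the algebraic tensor product. The following is assumed throughout.

\begin{assumption}\label{ass}
$\omega>0$ a.e., $\omega\in L^2_{\rm loc}(\BR)$, $\vp/\sqrt\omega\in L^2(\BR)$ and $\vp(k)=\overline{\vp(-k)}$.
\end{assumption}

The condition $\omega\in L^2_{\rm loc}$ only says that $\ffin\subset D(\hf)$. Given real orthonormal polarization vectors $e^r(k)\perp k$, the quantized radiation field is
$$A_\mu(x)=\phi(G_\mu e^{-ik\cdot x}),\qquad G(k,r)=\frac{\vp(k)}{\sqrt{2\omega(k)}}\,e^r(k)\in\mathbb C^d .$$
The coupling constant is contained in $\vp$ and is arbitrary. Let $\Pi$ be the closure of the operator $\Psi\mapsto((p_\mu-A_\mu)\Psi)_{\mu=1}^d$ from $\HH$ to $\HH^d$, defined on
$$\DD_N=D(|p|)\cap D(N^{1/2}).$$
For $M\geq0$ we set
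$$T_A=\sqrt{\Pi^*\Pi+M^2},\qquad T_0=\sqrt{p^2+M^2}.$$
Then $D(T_A)=D(\Pi)$ and $\|T_A\Psi\|^2=\|\Pi\Psi\|^2+M^2\|\Psi\|^2$. Changing $M$ changes $T_A$ and $T_0$ by bounded operators. Under the assumptions of \cite{HH}, $\Pi^*\Pi$ extends the essentially self-adjoint operator $(p-A)^2$ used there, so $T_A$ is the kinetic energy of that paper.

\subsection{Potential classes and definition of SRPF Hamiltonian}
\begin{df}{\rm
For a measurable $V:\BR\to\RR$ we define the operator sums
\begin{align*}
\hp&=T_0+V,& D(\hp)&=D(|p|)\cap D(V)\subset L^2(\BR),\\
H&=T_A+V+\hf,& D(H)&=D(T_A)\cap D(V)\cap D(\hf)\subset\HH .
\end{align*}
The decoupled domain is $\DD=D(|p|)\cap D(V)\cap D(\hf)\subset\HH$.}
\end{df}

The main theorem puts no restriction on $V$. The next classes serve for examples and for form sums. The first three are those of \cite{HH}.

\begin{df}{\rm\ 
\begin{description}
\item[($V_{\rm rel}$)] $V$ is $T_0$-bounded with relative bound less than one.
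\item[($V_{\rm qf}$)] $V=V_+-V_-$ with $V_\pm\geq0$, where $V_+\in L^1_{\rm loc}$ and $V_-$ is $T_0$-form bounded with relative bound less than one.
\item[($V_{\rm conf}$)] $V\geq0$ is twice differentiable, $\partial_\mu V,\partial^2_\mu V\in L^\infty$ and $D(V)\subset D(|x|)$.
\item[($V_{\rm grad}$)] $V\geq0$ is locally Lipschitz, and for every $\epsilon>0$ there is $C_\epsilon$ with $|\nabla V|\leq\epsilon V^2+C_\epsilon$ a.e.
\end{description}}
\end{df}

Potentials in $V_{\rm conf}$ grow only linearly. The class $V_{\rm grad}$ contains $V_{\rm conf}$, all powers $|x|^\alpha$ with $\alpha\geq1$, and $e^{|x|^2}$.

\subsection{Known results}
The theorem to be improved is the following.

\begin{prop}[{\cite[Theorem 1.9]{HH}}]\label{old}
Let $\vp/\omega,\ \omega^{3/2}\vp\in L^2$, $V\in V_{\rm rel}\cup V_{\rm conf}$ and $M\geq0$. Then $H$ is self-adjoint on $\DD$ and $\hfin$ is a core.
\end{prop}

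The condition $\vp/\omega\in L^2$ is not listed in the preprint of \cite{HH}, but it is used there to bound $A$ by $(\hf+1)^{1/2}$. It is included when the theorem is quoted in \cite{HHS}.

Essential self-adjointness for $V\in V_{\rm rel}$ is proved in \cite{Hi14}. For the model with spin, Miyao and Spohn \cite{MS} treated $V=0$ at small coupling. K\"onenberg, Matte and Stockmeyer \cite{KMS} treated $V=-\gamma/|x|$ at arbitrary coupling. They obtained essential self-adjointness for $\gamma<1/2$, and showed that the domain of the Friedrichs extension lies in $D(\hf)$ for $\gamma\leq2/\pi$.

The closest estimate to ours is that of K\"onenberg and Matte \cite[Lemma 2.2]{KM}, who proved self-adjointness at fixed total momentum and arbitrary coupling. They bound the difference of two kinetic energies by the product of $(\hf+1)^{1/2}$ and the power $1/4$ of the kinetic energy. A bound of this type is useful only if the decoupled Hamiltonian controls a power of $|p|$.

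\subsection{Main results}
\begin{theorem}\label{main}
Let $M\geq0$ and let $V:\BR\to\RR$ be measurable.
\begin{description}
\item[(1)] $H$ is self-adjoint if and only if $\hp$ is self-adjoint and bounded below.
\item[(2)] Suppose that $H$ is self-adjoint. If $\vp/\omega\in L^2$, then $D(H)=\DD$. If $\DD\subset D(H)$, then $\vp/\omega\in L^2_{\rm loc}$. In particular, when $\omega$ is bounded away from zero outside a compact set, $D(H)=\DD$ if and only if $\vp/\omega\in L^2$.
\item[(3)] Let $V\in L^2_{\rm loc}$. Then $H$ is essentially self-adjoint on $\hfin$ if and only if $\hp$ is essentially self-adjoint on $\Cc(\BR)$.
\end{description}
\end{theorem}

Thus both conclusions of Proposition \ref{old} become equivalences, and the ultraviolet condition $\omega^{3/2}\vp\in L^2$ disappears. No lower bound on $\hp$ is assumed in (3). The infrared condition matters only for the description of the domain. For example, if $d=3$, $\omega=|k|$, $\vp=|k|^{-1/2}1_{\{|k|\leq1\}}$ and $V=0$, then $H$ is self-adjoint but is not defined on all of $\DD$.

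\begin{cor}\label{cor}
{\bf (1)} Let $V=V_1+V_2$ with $V_1\in V_{\rm grad}$ and $V_2\in V_{\rm rel}$. Then $H$ is self-adjoint and $\hfin$ is a core. If $\vp/\omega\in L^2$, its domain is $\DD$.

\noindent{\bf (2)} Let $V=V_+-V_-$ with $V_\pm\geq0$, $V_+\in L^2_{\rm loc}$ and $1_{\{|x|\leq R\}}V_-\in V_{\rm rel}$ for every $R$. Then $H$ is essentially self-adjoint on $\hfin$, whatever the behavior of $V$ at infinity.
\end{cor}

The proofs rest on a bound in which no power of the kinetic energy appears.

\begin{theorem}\label{comp}
Let $w:\BR\to(0,1]$ be measurable, let $K=d\Gamma(w)+1$, and suppose that $\Lambda=\|G/\sqrt w\|<\infty$. Then $D(|p|)\cap D(K^{1/2})\subset D(T_A)$, and $T_A-T_0$ extends from this subspace to a symmetric operator $\hi$ on $D(K^{1/2})$ with
\begin{equation}\label{key}
\|\hi\Psi\|\leq50\,\Lambda\,\|K^{1/2}\Psi\| .
\end{equation}
\end{theorem}

The choice $w=1$, $K=N+1$ is always allowed. If $\vp/\omega\in L^2$ we may take $w=\min\{\omega,1\}$, and then $K\leq\hf+1$.

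The exponent $1/2$ in (\ref{key}) is optimal if $G\neq0$. Indeed, take $\Psi=u\otimes f^{\otimes n}$ with $f=G_\mu/\|G_\mu\|$ and a test function $u\neq0$ supported near the origin. Then $\|\hi\Psi\|\geq\|A_\mu\Psi\|-2\|T_0\Psi\|\geq c\sqrt n-C$ with $c>0$.

For form sums, denoted by $\dot+$, we obtain the following.

\begin{theorem}\label{form}
{\bf (1)} Let $V\in V_{\rm qf}$ and $H_{\rm qf}=T_A\,\dot+\,V\,\dot+\,\hf$. Then $D(H_{\rm qf})=D(T_A\,\dot+\,V)\cap D(\hf)$. If $\vp/\omega\in L^2$, then also $D(H_{\rm qf})=D(T_0\,\dot+\,V)\cap D(\hf)$.

\noindent{\bf (2)} Let $\vp/\omega\in L^2$ and $V\in L^2_{\rm loc}$. Suppose that $\hp\lceil_{\Cc}$ is bounded below, with Friedrichs extension $h$. Then the Friedrichs extension of $H\lceil_{\hfin}$ has domain $D(h)\cap D(\hf)$.
\end{theorem}

Part (2) includes the Coulomb potential in $d=3$ with the critical constant $\gamma=2/\pi$.

\subsection{Literature and organization}
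For the non-relativistic Pauli-Fierz Hamiltonian, self-adjointness at arbitrary coupling is proved in \cite{Hi02,HaHe,Ku}. Falconi \cite{Fa} obtained its essential self-adjointness for square integrable form factors. Matte \cite{Ma} described its domain and cores in terms of those of the Schr\"odinger operator. These results suggested the form of our statements.

Several tools are borrowed. Expanding the resolvent of a Dirac-type operator inside an integral formula for the square root is the method of \cite{KMS,KM}; see also \cite{MS}. Our proof of (\ref{key}) adds to it that the first order term is integrated exactly, at fixed photon momentum, before any norm is taken. Controlling potentials through the diamagnetic inequality follows \cite{Hi02,Hi14}, and our proof of that inequality adapts Simon's \cite{Si}. A pull-through formula for $|p-A|$ is used for a different purpose in \cite{HHS}.

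Section 2 contains the proofs of Theorems \ref{main}, \ref{comp} and \ref{form}. Section 3 deals with fixed total momentum. Two lemmas and Corollary \ref{cor} are proved in the appendices.

\section{Self-adjointness}
\subsection{The interaction}
In this subsection $w$, $K$ and $\Lambda$ are as in Theorem \ref{comp}. We may assume $\Lambda>0$. Let $\chi(s)=\min\{1,\max\{2-s,0\}\}$ and
$$E_n=1_{[1,n]}(K),\qquad \chi_n=\chi(K/n),\qquad \hb=\bigcup_{n\geq1}\Ran E_n .$$
The pointwise annihilation operator is $(a(k)\Psi)^{(j)}=\sqrt{j+1}\,\Psi^{(j+1)}(k,\cdot)$. It satisfies
\begin{equation}\label{pull}
a(k)f(K)=f(K+w(k))a(k),\qquad\int w(k)\|a(k)\Psi\|^2\dd k=\|(K-1)^{1/2}\Psi\|^2 .
\end{equation}

\begin{lem}\label{field}
Let $F(k)$ be a strongly measurable family of bounded operators on $\HH$, or on a finite direct sum of copies of $\HH$. Suppose that $F(k)$ commutes with $K$ and $\|F(k)\|\leq|G(k)|$. Put $a[F]\Psi=\int F(k)a(k)\Psi\,\dd k$ for $\Psi\in D(K^{1/2})$. Then $\phi[F]=a[F]+a[F]^*$ is defined on $D(K^{1/2})$, maps $\Ran E_n$ into $\Ran E_{n+1}$, and satisfies
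$$\|\phi[F]\Psi\|\leq2\Lambda\|K^{1/2}\Psi\|,\qquad\|[\phi[F],\chi_n]\|\leq3\Lambda/\sqrt n\qquad(n\geq1).$$
\end{lem}
\proof
The Schwarz inequality and (\ref{pull}) give $\|a[F]\Psi\|\leq\Lambda\|K^{1/2}\Psi\|$. Since $w\leq1$,
$$\int w(k)\|K^{-1/2}a(k)\Psi\|^2\dd k=\sum_{j\geq1}\int\sum_{l=1}^j\frac{w(k_l)}{1+\sum_{i\neq l}w(k_i)}\,|\Psi^{(j)}|^2\leq\|\Psi\|^2 .$$
Hence $\|K^{-1/2}a[F]\|\leq\Lambda$. By duality $\|a[F]^*\Psi\|\leq\Lambda\|K^{1/2}\Psi\|$.

By (\ref{pull}), $a[F]$ preserves $\Ran E_n$ and $E_na[F]=E_na[F]E_{n+1}$. This gives the mapping property. Finally $[a[F],\chi_n]=a[F']$, where
$$F'(k)=F(k)\big\{\chi((K+w(k))/n)-\chi(K/n)\big\}=E_{2n}F'(k)$$
and $\|F'(k)\|\leq|G(k)|/n$. Thus $\|a[F']\|\leq\sqrt{2n}\,\|K^{-1/2}a[F']\|\leq\Lambda\sqrt{2/n}$. The adjoint has the same bound, and $2\sqrt2<3$.
\qed

On $\HH\oplus\HH^d$ we introduce
$$Q=\begin{pmatrix}0&\Pi^*\\ \Pi&0\end{pmatrix},\qquad Q_0=\begin{pmatrix}0&p^*\\ p&0\end{pmatrix},\qquad B=\begin{pmatrix}0&A^{\rm t}\\ A&0\end{pmatrix}.$$
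Here $p$ and $A$ are columns and ${\rm t}$ denotes transposition. The operators $Q$ and $Q_0$ are self-adjoint. Lemma \ref{field} applies to $B$, with
\begin{equation}\label{BF}
F(k)=e^{ik\cdot x}\begin{pmatrix}0&\overline{G(k)}^{\,\rm t}\\ \overline{G(k)}&0\end{pmatrix}.
\end{equation}

Truncating the photon number shows that $D(|p|)\cap D(K^{1/2})\subset D(\Pi)$ and that $\Pi=p-A$ there. Testing against $\DD_N$ shows that $D(p^*)\cap D(K^{1/2})\subset D(\Pi^*)$ and that $\Pi^*=p^*-A^{\rm t}$ there. Hence
\begin{equation}\label{QQ}
Q=Q_0-B\quad\mbox{on }D(Q_0)\cap D(K^{1/2}).
\end{equation}
The identity $\Pi\chi_n=\chi_n\Pi-[A,\chi_n]$ extends from $\DD_N$ to $D(\Pi)$, since the commutator is bounded. Together with its adjoint it gives
\begin{equation}\label{Qchi}
\chi_nD(Q)\subset D(Q),\qquad[Q,\chi_n]=-[B,\chi_n].
\end{equation}

For $t>0$ let $y=\sqrt{t^2+M^2}$ and
$$R=(Q-iy)^{-1},\qquad r=(\Pi^*\Pi+y^2)^{-1}=(T_A^2+t^2)^{-1}.$$
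Define $R_0$ and $r_0$ in the same way with $A=0$. They commute with $K$. Let $J$ be the embedding of $\HH$ as the first summand. From $R=(Q+iy)(Q^2+y^2)^{-1}$ we get
\begin{equation}\label{block}
RJ=\begin{pmatrix}iyr\\ \Pi r\end{pmatrix},\qquad J^*R=\big(iyr,\ (\Pi r)^*\big),\qquad J^*RJ=iyr .
\end{equation}
By the spectral theorem,
\begin{equation}\label{root}
T_A\Psi=\lim_{\sigma\to\infty}\frac2\pi\int_0^\sigma(1-t^2r)\Psi\,\dd t,\qquad\Psi\in D(T_A).
\end{equation}

\begin{lem}\label{local}
$T_A-T_0$ extends from $D(|p|)\cap\hb$ to a symmetric operator $\hi$ on $\hb$ such that, for $n\geq1$,
\begin{equation}\label{loc}
\|\hi E_n\|\leq6\Lambda\sqrt n,\qquad\|[\hi,\chi_n]\|\leq6\Lambda\,\frac{2+\log n}{\sqrt n}\leq12\Lambda .
\end{equation}
\end{lem}
\proof
{\bf (Step 1)} We expand the resolvent. By (\ref{QQ}), $R=R_0+RBR_0$ on vectors in $\Ran E_n$. Since $BR_0$ maps $\Ran E_n$ into $\Ran E_{n+1}$, we may iterate:
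$$R=R_0+R_0BR_0+RBR_0BR_0 .$$
By (\ref{block}) this gives $r=r_0+Y_t+X_t$ on $\hb$, where
$$Y_t=\sum_\mu(r_0A_\mu p_\mu r_0+p_\mu r_0A_\mu r_0),\qquad X_t=(iy)^{-1}J^*RBR_0BR_0J .$$
The operator $Y_t$ is symmetric on $\hb$, and hence so is $X_t$. Lemma \ref{field} yields $\|X_tE_n\|\leq4\Lambda^2\sqrt{n(n+1)}\,y^{-4}$.

For $\tau>0$ put
$$I_0=\frac2\pi\int_0^\tau t^2(r_0-r)\dd t,\qquad I_2=-\frac2\pi\int_\tau^\infty t^2X_t\,\dd t .$$
Since $0\leq t^2r\leq1$, $0\leq t^2r_0\leq1$ and $y\geq t$, we have
\begin{equation}\label{I02}
\|I_0\|\leq\tau,\qquad\|I_2E_n\|\leq4\Lambda^2n/\tau .
\end{equation}

{\bf (Step 2)} We integrate the first order term. For $\tau<\sigma\leq\infty$ and $\xi,\eta\in\BR$ let
$$m_\sigma(\xi,\eta)=\frac2\pi\int_\tau^\sigma\frac{t^2(\xi+\eta)\,\dd t}{(\xi^2+M^2+t^2)(\eta^2+M^2+t^2)} .$$
The formula
$$\frac2\pi\int_0^\infty\frac{t^2\,\dd t}{(\alpha^2+t^2)(\beta^2+t^2)}=\frac1{\alpha+\beta}$$
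shows that $|m_\sigma|\leq1$. Using $f(p)e^{ik\cdot x}=e^{ik\cdot x}f(p+k)$ and Fubini's theorem, we find on $\hb$
\begin{equation}\label{first}
\frac2\pi\int_\tau^\sigma t^2Y_t\,\dd t=\phi[F_\sigma],\qquad F_\sigma(k)=e^{ik\cdot x}\,\overline{G(k)}\cdot m_\sigma(p+k,p),
\end{equation}
for $\sigma<\infty$. Every $F_\sigma$, including $F_\infty$, satisfies the hypotheses of Lemma \ref{field}. By dominated convergence, the matrix elements of $\phi[F_\sigma]$ between vectors of $\hb$ converge to those of $\phi[F_\infty]$. Put $I_1=-\phi[F_\infty]$. Then (\ref{root}) and its analogue for $T_0$ give
$$T_A-T_0=I_0+I_1+I_2\quad\mbox{on }D(|p|)\cap\hb .$$
The right-hand side defines a symmetric operator $\hi$ on $\hb$ with
$$\|\hi E_n\|\leq\tau+2\Lambda\sqrt n+4\Lambda^2n/\tau .$$
It does not depend on $\tau$, because $D(|p|)\cap\Ran E_n$ is dense in $\Ran E_n$. The choice $\tau=2\Lambda\sqrt n$ proves the first bound in (\ref{loc}).

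{\bf (Step 3)} We estimate the commutator. Let $\delta=3\Lambda/\sqrt n$. By (\ref{Qchi}), $\|[R,\chi_n]\|\leq\delta y^{-2}$, and so $\|[t^2r,\chi_n]\|\leq\delta/t$ by (\ref{block}). This commutator also has norm at most one, since both operators lie between $0$ and $1$. Now take $\tau=n^2\delta$. Then
$$\|[I_0,\chi_n]\|\leq\int_0^\tau\min\{1,\delta/t\}\dd t=\delta(1+2\log n).$$
Lemma \ref{field} gives $\|[I_1,\chi_n]\|\leq\delta$. By symmetry and (\ref{I02}),
$$\|[I_2,\chi_n]\|\leq2\|I_2E_{2n}\|\leq16\Lambda^2n/\tau\leq2\delta .$$
Adding these bounds completes the proof, since $(2+\log n)/\sqrt n\leq2$ for $n\geq1$.
\qed

\noindent{\it Proof of Theorem \ref{comp}:}
For $j\geq0$ let $P_j=1_{[2^j,2^{j+1})}(K)$ and $\theta_j=\chi_{2^{j+1}}-\chi_{2^{j-1}}$, where $\chi_{1/2}=0$. Then $\theta_jP_j=P_j$, $\sum_j\theta_j^2\leq3$ and $\|[\hi,\theta_j]\|\leq24\Lambda$. For $\Psi\in\hb$ we have the finite sums
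$$\hi\Psi=\sum_j\theta_j\hi P_j\Psi+\sum_j[\hi,\theta_j]P_j\Psi .$$
Since $\sum_j2^j\|P_j\Psi\|^2\leq\|K^{1/2}\Psi\|^2$, Lemma \ref{local} gives
\begin{align*}
\|\hi\Psi\|&\leq\Big(3\sum_j\|\hi P_j\Psi\|^2\Big)^{1/2}+24\Lambda\sum_j\|P_j\Psi\|\\
&\leq(6\sqrt6+24\sqrt2)\Lambda\|K^{1/2}\Psi\| .
\end{align*}
The constant is less than $50$. Thus $\hi$ extends to $D(K^{1/2})$ and (\ref{key}) holds. For $\Psi\in D(|p|)\cap D(K^{1/2})$, let $n\to\infty$ in $T_AE_n\Psi=(T_0+\hi)E_n\Psi$. As $T_A$ is closed, $T_A\Psi=(T_0+\hi)\Psi$.
\qed

\begin{lem}\label{KR}
Let $\vp/\omega\in L^2$, and let $h$ be self-adjoint and bounded below in $L^2(\BR)$. Then $h+\hf+\hi$ is self-adjoint on $D(h)\cap D(\hf)$ and bounded below. It has the same form domain as $h+\hf$, with an equivalent form norm.
\end{lem}
\proof
By (\ref{key}) with $w=\min\{\omega,1\}$, the operator $\hi$ is infinitesimally small with respect to $h+\hf$, both as an operator and as a form. Apply the Kato-Rellich and KLMN theorems.
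\qed

Except when Lemma \ref{KR} is invoked, we take $w=1$ and $K=N+1$ from now on.

\subsection{Essential self-adjointness}
Let $\iota u=u\otimes\Omega$ for $u\in L^2(\BR)$. The operators $A_\mu\iota$ and $\hi\iota$ are bounded.

\begin{lem}\label{vac}
We have $\iota^*D(H)=D(\hp)$, and
\begin{equation}\label{vacid}
\iota^*H\Psi=\hp\iota^*\Psi+(\hi\iota)^*\Psi,\qquad\Psi\in D(H).
\end{equation}
\end{lem}
\proof
On $\DD_N$ we have $p_\mu\iota^*\Psi=\iota^*(\Pi\Psi)_\mu+(A_\mu\iota)^*\Psi$. Taking the closure gives $\iota^*D(T_A)\subset D(|p|)$. Hence $\iota^*D(H)\subset D(\hp)$, and equality holds because $\iota D(\hp)\subset D(H)$. For $v\in D(|p|)$,
$$(v,\iota^*T_A\Psi)=(T_A\iota v,\Psi)=(v,T_0\iota^*\Psi)+(\hi\iota v,\Psi).$$
Together with $\iota^*\hf\Psi=0$ and $\iota^*V\Psi=V\iota^*\Psi$, this proves (\ref{vacid}).
\qed

\begin{lem}\label{esa}
Let $\mathscr C\subset D(\hp)$ be a dense subspace of $L^2(\BR)$. Then $H$ is essentially self-adjoint on $\mathscr C\ot\ffin$ if and only if $\hp$ is essentially self-adjoint on $\mathscr C$.
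\end{lem}
\proof
Suppose that $\hp$ is essentially self-adjoint on $\mathscr C$. Then the closure $H_0$ of $\hp+\hf$ on $\mathscr C\ot\ffin$ is self-adjoint \cite[Theorem VIII.33]{RS}. Let $z=\pm i$, and let $\Phi$ be orthogonal to $(H-z)(\mathscr C\ot\ffin)$. The cutoff $\chi_n$ preserves $\mathscr C\ot\ffin$ and commutes with $H_0$ there. Hence
$$(\chi_n\Phi,(H_0-z)\Psi)=-(\Phi,\hi\chi_n\Psi),\qquad\Psi\in\mathscr C\ot\ffin .$$
Since $\hi\chi_n$ is bounded, we get $\chi_n\Phi\in D(H_0)$, and the identity extends to $\Psi\in D(H_0)$. Put $\Psi=\chi_n\Phi$ and take imaginary parts. By (\ref{loc}),
$$\|\chi_n\Phi\|^2=|\Im(\Phi,[\hi,\chi_n]\chi_n\Phi)|\longrightarrow0 .$$
So $\Phi=0$, and $H$ is essentially self-adjoint on $\mathscr C\ot\ffin$.

Conversely, suppose that $S=H\lceil_{\mathscr C\ot\ffin}$ is essentially self-adjoint, and let $s=\hp\lceil_{\mathscr C}$. If $u\in D(s^*)$, then (\ref{vacid}) shows that $\iota u\in D(S^*)$ and $S^*\iota u=\iota s^*u+\hi\iota u$. Since $S^*$ and $\hi$ are symmetric, $(u,s^*u)$ is real. Thus $s^*$ is symmetric, and $s$ is essentially self-adjoint.
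\qed

\subsection{A priori estimates}
If $\vp/\omega\notin L^2$, Lemma \ref{KR} is not available. We replace it by two inequalities. For $\Psi\in\HH$ write $|\Psi|(x)=\|\Psi(x)\|_\FF$, and let $\EE=D(\hp)\ot\ffin$.

\begin{lem}\label{dia}
$|e^{-sT_A}\Psi|\leq e^{-sT_0}|\Psi|$ a.e., for all $s>0$ and $\Psi\in\HH$.
\end{lem}

\begin{lem}\label{cross}
Let $M=1$, and suppose that $T_A+V\geq0$ on $\EE$. Then
$$\Re(\hf\Psi,(T_A+V)\Psi)\geq-5\|G\|\,\|\hf\Psi\|\,\|T_A^{1/2}\Psi\|,\qquad\Psi\in\EE .$$
\end{lem}

The proofs are given in Appendices \ref{A} and \ref{B}.

\begin{lem}\label{apriori}
Let $\hp$ be self-adjoint and bounded below. Then there is $C$ such that
\begin{equation}\label{ap}
\|T_A\Psi\|^2+\|V\Psi\|^2+\|\hf\Psi\|^2\leq C(\|H\Psi\|^2+\|\Psi\|^2),\qquad\Psi\in\EE .
\end{equation}
\end{lem}
\proof
Bounded perturbations do not affect the assertion, so we may assume $M=1$ and $\hp\geq1$. By the closed graph theorem, $c_V=\|V\hp^{-1}\|$ is finite.

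{\bf (Step 1)} We show that $\hp^{-1}$ preserves positivity. Let $f\geq0$ and $u=\hp^{-1}f$. Then $u$ is real, and its positive and negative parts $u_\pm$ belong to $D(\hp)=H^1(\BR)\cap D(V)$. Since $e^{-sT_0}$ preserves positivity,
$$(u_-,T_0u_+)=-\lim_{s\downarrow0}s^{-1}(u_-,e^{-sT_0}u_+)\leq0 .$$
Therefore $0\leq(u_-,f)=(u_-,T_0u_+)-(u_-,\hp u_-)\leq-\|u_-\|^2$, and $u\geq0$.

{\bf (Step 2)} We separate $T_A$ from $V$. Let $h_A=T_A+V$ and $\Psi\in\EE$. Write $\Psi=\sum_ju_j\otimes\psi_j$ with $u_j\in D(\hp)$ and orthonormal $\psi_j$. Then $|\Psi|=(\sum_j|u_j|^2)^{1/2}\in D(\hp)$. Let $\Theta(x)=\Psi(x)/|\Psi|(x)$, with $\Theta(x)=0$ where $\Psi(x)=0$. Lemma \ref{dia} gives
$$(1-e^{-sT_0})|\Psi|\leq\Re\big(\Theta,(1-e^{-sT_A})\Psi\big)_\FF\quad\mbox{a.e.}$$
Divide by $s$ and let $s\downarrow0$. Both sides converge in $L^2$. After adding $V|\Psi|$ we obtain the Kato inequality
$$\hp|\Psi|\leq\Re(\Theta,h_A\Psi)_\FF\leq|h_A\Psi| .$$
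Multiplying the first inequality by $|\Psi|$ and integrating shows that $h_A\geq1$ on $\EE$. By Step 1, $|\Psi|\leq\hp^{-1}|h_A\Psi|$. Hence
\begin{equation}\label{sep}
\|V\Psi\|\leq c_V\|h_A\Psi\|,\qquad\|T_A\Psi\|\leq(1+c_V)\|h_A\Psi\| .
\end{equation}

{\bf (Step 3)} By Lemma \ref{cross},
\begin{align*}
\|H\Psi\|^2&\geq\|h_A\Psi\|^2+\|\hf\Psi\|^2-10\|G\|\,\|\hf\Psi\|\,\|T_A^{1/2}\Psi\|\\
&\geq\|h_A\Psi\|^2+\tfrac12\|\hf\Psi\|^2-50\|G\|^2\|T_A\Psi\|\,\|\Psi\| .
\end{align*}
By (\ref{sep}) the subtracted term is at most $\frac12\|h_A\Psi\|^2+C\|\Psi\|^2$. A second use of (\ref{sep}) gives (\ref{ap}).
\qed

\subsection{Necessary conditions}
\begin{lem}\label{nec}
If $H$ is self-adjoint, then $\hp$ is self-adjoint and bounded below.
\end{lem}
\proof
By Lemma \ref{vac}, $\hp$ is densely defined. If $u\in D(\hp^*)$, then (\ref{vacid}) gives $\iota u\in D(H^*)=D(H)$. Hence $u=\iota^*\iota u\in D(\hp)$, and $\hp$ is self-adjoint.

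By the closed graph theorem, $\|\hf\Psi\|\leq C(\|H\Psi\|+\|\Psi\|)$ on $D(H)$. Fix $\omega_0>0$ in the essential range of $\omega$, and let $E<0$ belong to the spectrum of $\hp$. Choose an integer $n\geq1$ with $|E+n\omega_0|\leq\omega_0$. Choose unit vectors $u\in D(\hp)$ with $\|(\hp-E)u\|\leq1$ and $f\in W$ supported in $\{|\omega-\omega_0|\leq1/n\}$.

Then $\Psi=u\otimes f^{\otimes n}\in D(H)$ and $\|(\hf-n\omega_0)\Psi\|\leq1$. By (\ref{key}),
$$n\omega_0-1\leq\|\hf\Psi\|\leq C\big(3+\omega_0+50\|G\|\sqrt{n+1}\big).$$
This bounds $n$, and hence $|E|$, by a constant independent of $E$.
\qed

\begin{lem}\label{IR}
If $D(\hp)\neq\{0\}$ and $\DD\subset D(T_A)$, then $\vp/\omega\in L^2_{\rm loc}$.
\end{lem}
\proof
Fix $u\in D(\hp)$ and $L>0$ with $\int_{|x|\leq L}|u|^2>0$. The closed graph theorem, applied to $D(\hf)\ni\psi\mapsto T_A(u\otimes\psi)$, gives
\begin{equation}\label{Ab}
\|A_\mu(u\otimes\psi)\|\leq C\|(\hf+1)\psi\|,\qquad\psi\in D(\hf)\cap D(N^{1/2}).
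\end{equation}
Suppose that $\vp/\omega\notin L^2_{\rm loc}$. Then $\int_O|G_\mu|^2/\omega\,\dd k=\infty$ for some $\mu$ and some ball $O$ of radius $1/L$. Let $O_n=O\cap\{1/n\leq\omega\leq1\}$. Then $\lambda_n^2=\int_{O_n}|G_\mu|^2/\omega\,\dd k\to\infty$.

For large $n$ put $f_n=1_{O_n}G_\mu/(\lambda_n\omega)$. For $\zeta\in\{1,i\}$ let $\psi_\zeta$ be the normalized coherent vector with $a(k)\psi_\zeta=\zeta f_n(k)\psi_\zeta$. Then
$$\|\hf\psi_\zeta\|^2=\|\sqrt\omega f_n\|^4+\|\omega f_n\|^2\leq2,$$
and
$$(\psi_\zeta,A_\mu(x)\psi_\zeta)=2\Re(\zeta z_n(x)),\qquad z_n(x)=\frac1{\lambda_n}\int_{O_n}\frac{|G_\mu|^2}\omega e^{ik\cdot x}\dd k .$$
Since $\cos1>1/2$, we have $|z_n(x)|\geq\lambda_n/2$ for $|x|\leq L$. Therefore
$$\sum_\zeta\|A_\mu(u\otimes\psi_\zeta)\|^2\geq\lambda_n^2\int_{|x|\leq L}|u|^2\dd x\longrightarrow\infty,$$
which contradicts (\ref{Ab}).
\qed

\subsection{Proofs of the main theorems}
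\noindent{\it Proof of Theorem \ref{main}:}
Part (3) is Lemma \ref{esa} with $\mathscr C=\Cc(\BR)$.

(1) Necessity is Lemma \ref{nec}. Let $\hp$ be self-adjoint and bounded below. By Lemma \ref{esa} the closure of $H\lceil_\EE$ is self-adjoint. By (\ref{ap}) and the closedness of $T_A$, $V$ and $\hf$, this closure is a restriction of $H$. As $H$ is symmetric, the two coincide. Note that (\ref{ap}) then extends to $D(H)$.

(2) Let $\vp/\omega\in L^2$. By the closed graph theorem, the graph norm of $\hp$ is equivalent to the sum of those of $|p|$ and $V$. Hence $D(\hp\otimes1)\cap D(\hf)=\DD$. Lemma \ref{KR} with $h=\hp$ shows that $H\lceil_\DD$ is self-adjoint, so $D(H)=\DD$. The converse statement is Lemma \ref{IR}. If $\omega$ is bounded away from zero outside a compact set, then $\vp/\omega$ is square integrable outside that set by Assumption \ref{ass}. This gives the last assertion.
\qed

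\noindent{\it Proof of Theorem \ref{form}:}
(1) We may take $M=1$. Lemma \ref{dia} gives $(|\Psi|,(1-e^{-sT_0})|\Psi|)\leq(\Psi,(1-e^{-sT_A})\Psi)$, and hence $\|T_0^{1/2}|\Psi|\|\leq\|T_A^{1/2}\Psi\|$. So $V_-\leq aT_A+b$ with some $a<1$, and the form sums are well defined.

Let $V'=\min\{V_+,n\}-\min\{V_-,m\}$ and $h'=T_A+V'+b$. Then $h'\geq(1-a)T_A\geq1-a$. By Theorem \ref{main} and Lemma \ref{esa}, $h'+\hf$ is self-adjoint with core $D(|p|)\ot\ffin$. On this core Lemma \ref{cross} gives
$$\|\hf\Psi\|\leq\|(h'+\hf)\Psi\|+5\|G\|\,\|T_A^{1/2}\Psi\|\leq\Big(1+\frac{5\|G\|}{1-a}\Big)\|(h'+\hf)\Psi\| .$$
Thus $\hf(h'+\hf)^{-1}$ is bounded uniformly in $n$ and $m$.

Let first $n\to\infty$ and then $m\to\infty$. The monotone convergence theorems for forms \cite[Theorems S.14 and S.16]{RS} and a diagonal argument give a sequence $h_j$ of such operators with
$$h_j^{-1}\to(T_A\,\dot+\,V+b)^{-1},\qquad(h_j+\hf)^{-1}\to(H_{\rm qf}+b)^{-1}$$
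strongly. Let $\Psi=(H_{\rm qf}+b)^{-1}\Phi$ and $\Psi_j=(h_j+\hf)^{-1}\Phi$. Since $\hf\Psi_j$ is bounded, we have $\Psi\in D(\hf)$ and $\hf\Psi_j\to\hf\Psi$ weakly. Taking weak limits in $\Psi_j=h_j^{-1}(\Phi-\hf\Psi_j)$ gives $\Psi\in D(T_A\,\dot+\,V)$. The reverse inclusion holds for every form sum.

Now let $\vp/\omega\in L^2$. Then $T_A\,\dot+\,\hf$ extends the self-adjoint operator $T_0+\hf+\hi$, so the two are equal and have the same form. After adding the form of $V$, we see that the form of $H_{\rm qf}$ is that of $(T_0\,\dot+\,V)+\hf+\hi$. Lemma \ref{KR} gives the domain.

(2) The subspace $\hfin$ is a form core of $h+\hf$. By Lemma \ref{KR} it is also a form core of $h+\hf+\hi$. This operator extends $H\lceil_{\hfin}$, and is therefore its Friedrichs extension.
\qed

\begin{rem}{\rm
Let $d=3$, and include spin by replacing $p-A$ with $\boldsymbol\sigma\cdot(p-A)$, where $\boldsymbol\sigma$ denotes the Pauli matrices. In (\ref{BF}) both entries become $\boldsymbol\sigma\cdot\overline G$, which has norm $|G|$. In (\ref{first}) the factor $\overline G\cdot(\xi+\eta)$ becomes
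$$(\boldsymbol\sigma\cdot\xi)(\boldsymbol\sigma\cdot\overline G)+(\boldsymbol\sigma\cdot\overline G)(\boldsymbol\sigma\cdot\eta),$$
which has norm at most $|G|(|\xi|+|\eta|)$. So (\ref{key}) and (\ref{loc}) hold with the same constants. For several particles one adds these bounds.

Lemmas \ref{KR}--\ref{esa} and \ref{nec} need no further information on the kinetic energy. Hence Theorem \ref{main} (3) remains true with spin and for several particles. If $\vp/\omega\in L^2$, so does the equivalence (1), with $H$ defined on $\DD$. Our proof of (1) for $\vp/\omega\notin L^2$ uses Lemma \ref{dia}, and we do not claim that case with spin.}
\end{rem}

\section{Translation invariant case}
Let $\pf=d\Gamma(k)$ and $P\in\BR$. Let $\Pi(P)$ be the closure of the column $P-\pf-A(0)$ on $D(|\pf|)\cap D(N^{1/2})\subset\FF$. We put
$$T_A(P)=\sqrt{\Pi(P)^*\Pi(P)+M^2},\qquad T_0(P)=\sqrt{(P-\pf)^2+M^2},$$
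and define $H(P)=T_A(P)+\hf$ on $D(T_A(P))\cap D(\hf)$.

\begin{lem}\label{fib}
Theorem \ref{comp} and Lemma \ref{local} hold for $T_A(P)-T_0(P)$, with $D(|\pf|)$ in place of $D(|p|)$ and with the same constants.
\end{lem}
\proof
In Section 2.1 replace $\HH$, $p$ and $x$ by $\FF$, $q=P-\pf$ and $0$. The components of $q$ commute with each other and with $K$, and $a(k)f(q)=f(q-k)a(k)$. The only change is that (\ref{first}) now holds with $F_\sigma(k)=\overline{G(k)}\cdot m_\sigma(q,q-k)$. This family also satisfies the hypotheses of Lemma \ref{field}.
\qed

\begin{theorem}
For all $P\in\BR$ and $M\geq0$, the operator $H(P)$ is self-adjoint and $\ffin$ is a core. If $\vp/\omega\in L^2$, its domain is $D(|\pf|)\cap D(\hf)$.
\end{theorem}
\proof
On each $n$-photon space, $T_0(P)+\hf$ is multiplication by a locally square integrable function. Hence it is essentially self-adjoint on $\ffin$. By Lemma \ref{fib}, the first half of the proof of Lemma \ref{esa} applies, and $H(P)$ is essentially self-adjoint on $\ffin$. The last assertion follows from Lemma \ref{fib} and the Kato-Rellich theorem. It remains to prove
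\begin{equation}\label{apP}
\|T_A(P)\psi\|^2+\|\hf\psi\|^2\leq C(\|H(P)\psi\|^2+\|\psi\|^2),\qquad\psi\in\ffin .
\end{equation}

Let $U$ be $e^{ix\cdot\pf}$ followed by the Fourier transform in $x$. It commutes with $\hf$ and $N$. On $U\DD_N$ we have $U\Pi U^{-1}=\int^\oplus\Pi(P)\dd P$. By the fiber version of (\ref{Qchi}), $\chi_n$ maps the domain of the direct integral into $U\DD_N$, and $\chi_n\Psi\to\Psi$ in its graph norm. So the two closed operators agree, and $UT_AU^{-1}=\int^\oplus T_A(P)\dd P$.

We claim that $P\mapsto T_A(P)\psi$ is continuous. Since $\Pi(P)-\Pi(P_0)=P-P_0$ is bounded, (\ref{block}) shows that $T_A(P)$ is continuous in the norm resolvent sense. Moreover $\|T_A(P)\psi\|^2=\|\Pi(P)\psi\|^2+M^2\|\psi\|^2$ is continuous. Consequently
$$(T_A(P_0)+1)^{-1}(T_A(P)+1)\psi\to\psi\qquad(P\to P_0).$$
Thus $T_A(P)\psi\to T_A(P_0)\psi$ weakly. As the norms converge too, the claim follows.

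Apply (\ref{ap}), extended to $D(H)$, with $V=0$ and $\Psi=U^{-1}(u\otimes\psi)$, where $u\in\Cc(\BR)$. Letting $|u|^2$ concentrate at $P$ gives (\ref{apP}).
\qed

\appendix
\section{Proof of Lemma \ref{dia}}\label{A}
As in \cite{Si}, we gauge away one component of $A$ at a time. Fix $\mu$, and let
$$f_x=\int_0^{x_\mu}G_\mu e^{-ik\cdot x}\,\dd x_\mu\in W,\qquad\vartheta(x)=\int_0^{x_\mu}\Im(\partial_\mu f_x,f_x)\,\dd x_\mu,$$
the other coordinates being fixed. Put $U_\mu(x)=e^{-i\vartheta(x)}e^{i\phi(f_x)}$. The Weyl relation $e^{i\phi(g+f)}=e^{i\Im(g,f)}e^{i\phi(g)}e^{i\phi(f)}$ gives
$$\partial_\mu U_\mu(x)^*\psi=-iU_\mu(x)^*A_\mu(x)\psi,\qquad\psi\in D(N^{1/2}).$$
Hence the self-adjoint operator $\Pi_\mu=U_\mu p_\mu U_\mu^*$ equals $p_\mu-A_\mu$ on $\Cc\ot D(N^{1/2})$, and by closure on $\DD_N$. Since each $U_\mu(x)$ is unitary in $\FF$,
\begin{equation}\label{one}
|e^{-s\Pi_\mu^2}\Psi|\leq e^{-sp_\mu^2}|\Psi| .
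\end{equation}

Clearly $D(\Pi)\subset\bigcap_\mu D(\Pi_\mu)$. Conversely, let $\Psi$ lie in this intersection. For $\Phi\in\DD_N$,
$$(p_\mu\Phi,\chi_n\Psi)=(\Phi,\chi_n\Pi_\mu\Psi)+(A_\mu\chi_n\Phi,\Psi).$$
Thus $\chi_n\Psi\in\DD_N$, and by Lemma \ref{field}
$$(p_\mu-A_\mu)\chi_n\Psi=\chi_n\Pi_\mu\Psi-[A_\mu,\chi_n]\Psi\longrightarrow\Pi_\mu\Psi .$$
So $\Psi\in D(\Pi)$. It follows that $\Pi^*\Pi$ is the form sum of the $\Pi_\mu^2$.

The product formula of Kato and Masuda \cite{KaMa} states that, if nonnegative self-adjoint operators $S_1,\dots,S_d$ have a densely defined form sum $S$, then $(e^{-sS_1/n}\cdots e^{-sS_d/n})^n\to e^{-sS}$ strongly. With (\ref{one}) it gives $|e^{-s\Pi^*\Pi}\Psi|\leq e^{-sp^2}|\Psi|$. The lemma now follows from the subordination formula
$$e^{-s\sqrt{\lambda+M^2}}=\frac s{2\sqrt\pi}\int_0^\infty v^{-3/2}e^{-s^2/(4v)}e^{-v(\lambda+M^2)}\dd v .$$
\qed

\section{Proof of Lemma \ref{cross}}\label{B}
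Here $M=1$, so $T_A\geq1$ and $y^2=1+t^2$. Let $g_k:\HH\to\HH^d$ be multiplication by $G(k)e^{-ik\cdot x}$, and put
$$s_t(k)=rg_k^{\rm t}\,\Pi r+(\Pi r)^*g_kr .$$

{\bf (Step 1)} We commute an annihilation operator with $r$. Let $f\in W$. The unitary $e^{is\phi(f)}$ preserves $\DD_N$, and $[\phi(f),B]$ is a bounded matrix-valued function of $x$. Therefore
$$e^{is\phi(f)}Qe^{-is\phi(f)}=Q-is[\phi(f),B].$$
Differentiating the resolvent at $s=0$ gives $[\phi(f),R]=R[\phi(f),B]R$ as forms on $D(N^{1/2})$. Since $2a(\bar f)=\phi(f)+i\phi(if)$, the same holds with $a(\bar f)$ in place of $\phi(f)$. By (\ref{block}), the upper left entry of this identity reads
\begin{equation}\label{pt}
(a^\dagger(f)\Phi,r\Psi)=(\Phi,ra(\bar f)\Psi)+\int\overline{f(k)}\,(\Phi,s_t(k)\Psi)\,\dd k
\end{equation}
for $\Phi,\Psi\in D(N^{1/2})$.

Let $\Psi\in\EE$. It is built from finitely many orthonormal one-photon test functions $f_j$. With $\Psi_j=a(\bar f_j)\Psi\in\EE$ we have
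$$a(k)\Psi=\sum_jf_j(k)\Psi_j\in\EE,\qquad\hf\Psi=\sum_ja^\dagger(\omega f_j)\Psi_j .$$
Apply (\ref{pt}) with $f=\omega f_j$ and $\Phi=\Psi_j$, and sum over $j$. In terms of
$$T^\sigma=\frac2\pi\int_0^\sigma(1-t^2r)\dd t,\qquad S^\sigma(k)=\frac2\pi\int_0^\sigma t^2s_t(k)\dd t,$$
the result is
\begin{align}
(\hf\Psi,(T^\sigma+V)\Psi)&=\int\omega(k)\,(a(k)\Psi,(T^\sigma+V)a(k)\Psi)\,\dd k\nonumber\\
&\quad-\int\omega(k)\,(a(k)\Psi,S^\sigma(k)\Psi)\,\dd k .\label{ptH}
\end{align}

{\bf (Step 2)} We bound $S^\sigma(k)$. Since $t^2r=1-T_A^2r$,
$$t^2s_t(k)=t^2rg_k^{\rm t}\,\Pi r-(\Pi r)^*g_kT_A^2r+(\Pi r)^*g_k .$$
The spectral theorem and $\|\Pi T_A^{-1}\|\leq1$ give
$$\|\Pi rT_A^{-1/2}\|\leq y^{-3/2},\qquad\|\Pi r\|\leq y^{-1},\qquad\|T_A^{3/2}r\|\leq y^{-1/2}.$$
So each of the first two terms, applied to $\Psi$, has norm at most $|G(k)|y^{-3/2}\|T_A^{1/2}\Psi\|$. The third term can be integrated exactly, because
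$$\frac2\pi\int_0^\sigma\Pi r\,\dd t=\Pi T_A^{-1}\,\frac2\pi\arctan(\sigma/T_A),$$
and this operator has norm at most one. As $\int_0^\infty y^{-3/2}\dd t\leq3$ and $12/\pi+1<5$, we obtain
$$\|S^\sigma(k)\Psi\|\leq5|G(k)|\,\|T_A^{1/2}\Psi\| .$$

{\bf (Step 3)} We have $\int\omega^2\|a(k)\Psi\|^2\dd k\leq\|\hf\Psi\|^2$, since $d\Gamma(\omega^2)\leq\hf^2$. By the Schwarz inequality, the last integral in (\ref{ptH}) has modulus at most $5\|G\|\,\|\hf\Psi\|\,\|T_A^{1/2}\Psi\|$. The first integral is a finite sum of matrix elements between the $\Psi_j$. By (\ref{root}) it converges, as $\sigma\to\infty$, to
$$\int\omega(k)\,(a(k)\Psi,(T_A+V)a(k)\Psi)\,\dd k\geq0 .$$
Taking real parts in (\ref{ptH}) and passing to the limit proves the lemma.
\qed

\section{Proof of Corollary \ref{cor}}\label{C}
By Theorem \ref{main} we only have to study $\hp$, and we may take $M=0$. The methods here are classical. For Kato's inequality and essential self-adjointness of relativistic Schr\"odinger operators see \cite{Ic}, and for potentials unbounded below see \cite{IcW}. Gradient conditions of a similar kind for $-\Delta+V$ go back to Everitt and Giertz \cite{EG}.

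\medskip\noindent{\it Proof of (2):}
Suppose first that $V_\pm\in L^2$ and $V_-\in V_{\rm rel}$. Choose $c>0$ such that $\|V_-(|p|+c)^{-1}\|<1$ and $\hp+c\geq1$ on $\Cc$. Let $u$ be orthogonal to $(\hp+c)\Cc$. Then $|p|u=-(V+c)u\in L^1+L^2$ as distributions. Hence $s^{-1}(1-e^{-s|p|})u\to-(V+c)u$ in $L^1+L^2$ as $s\downarrow0$.

From $(1-e^{-s|p|})|u|\leq\Re\big(\overline{{\rm sgn}\,u}\,(1-e^{-s|p|})u\big)$ we obtain
$$((|p|+c)f,|u|)\leq(V_-f,|u|)$$
for $0\leq f\in H^1\cap L^\infty$. By truncation this holds for all $0\leq f\in H^1$. The choice $f=(|p|+c)^{-1}|u|$ forces $u=0$. So $\hp$ is essentially self-adjoint on $\Cc$.

In the general case, let $h_R$ be the closure of $|p|+1_{\{|x|\leq R\}}V$ on $\Cc$. It is self-adjoint by the first part. Take a real $\eta\in\Cc$ supported in the unit ball with $\eta(0)=1$, and let $\eta_R=\eta(\cdot/R)$. The inequality $||\xi|-|\xi'||\leq|\xi-\xi'|$ and Young's inequality in Fourier space give $\|[|p|,\eta_R]\|\leq C/R$.

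Let $(\hp\lceil_{\Cc})^*u=\pm iu$. Testing against $\eta_Rf$ with $f\in\Cc$ shows that $\eta_Ru\in D(h_R)$ and $(h_R\mp i)\eta_Ru=[|p|,\eta_R]u$. Thus $\|\eta_Ru\|\leq C\|u\|/R$. Letting $R\to\infty$ gives $u=0$.
\qed

\noindent{\it Proof of (1):}
Let $Z=V_1+c$ with $c>0$, and $\rho=1/Z$. Then $|\nabla\rho|\leq L$, where $L=\epsilon+C_\epsilon/c^2$ can be made arbitrarily small. Let $u\in\Cc$ and $v=Zu$. With a constant $c_d>0$,
\begin{align*}
\Re(|p|u,v)&=c_d\iint\frac{\Re\big[\overline{(u(x)-u(x'))}\,(v(x)-v(x'))\big]}{|x-x'|^{d+1}}\dd x\,\dd x'\\
&\geq-c_d\iint\frac{\big(\sqrt{\rho(x)}-\sqrt{\rho(x')}\big)^2}{|x-x'|^{d+1}}|v(x)|\,|v(x')|\,\dd x\,\dd x' .
\end{align*}
Here we used $Z(x)|u(x)|^2+Z(x')|u(x')|^2\geq2\sqrt{Z(x)Z(x')}\,|u(x)||u(x')|$. If $\rho(x)\geq\rho(x')$, the last kernel is at most
$$\kappa(x,x')=\min\big\{\rho(x),\,L^2|x-x'|^2/\rho(x)\big\}\,|x-x'|^{-d-1}.$$
For fixed $x$ this is a radially decreasing function of $x'-x$ with integral $2L|S^{d-1}|$. Hence $\int\kappa(x,x')|v(x')|\dd x'$ is at most $2L|S^{d-1}|$ times the Hardy-Littlewood maximal function of $v$ at $x$. The maximal operator is bounded on $L^2$; for both facts see \cite[Chapters I and III]{St}.

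By symmetry in $x$ and $x'$ we get $\Re(|p|u,v)\geq-C_dL\|v\|^2$. For small $L$ it follows that
$$\|(|p|+Z)u\|^2\geq\||p|u\|^2+\tfrac12\|Zu\|^2,\qquad u\in\Cc .$$
By the proof of (2), $|p|+Z$ is essentially self-adjoint on $\Cc$. The last inequality shows that it is self-adjoint on $D(|p|)\cap D(V_1)=D(\hp)$, and that $V_2$ has relative bound less than one with respect to it. By the Kato-Rellich theorem, $\hp$ is self-adjoint and bounded below, and $\Cc$ is a core.
\qed

\begin{thebibliography}{99}
\bibitem{EG} W. N. Everitt and M. Giertz, Inequalities and separation for Schr\"odinger type operators in $L_2(\RR^n)$, {\it Proc. Roy. Soc. Edinburgh A} {\bf 79} (1978), 257--265.
\bibitem{Fa} M. Falconi, Self-adjointness criterion for operators in Fock spaces, {\it Math. Phys. Anal. Geom.} {\bf 18} (2015); arXiv:1405.6570.
\bibitem{HaHe} D. Hasler and I. Herbst, On the self-adjointness and domain of Pauli-Fierz type Hamiltonians, {\it Rev. Math. Phys.} {\bf 20} (2008), 787--800.
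\bibitem{HH} T. Hidaka and F. Hiroshima, Self-adjointness of the semi-relativistic Pauli-Fierz Hamiltonian, {\it Rev. Math. Phys.} {\bf 27} (2015); arXiv:1402.2024.
\bibitem{HHS} T. Hidaka, F. Hiroshima and I. Sasaki, Spectrum of the semi-relativistic Pauli-Fierz model II, {\it J. Spectr. Theory} {\bf 11} (2021), 1779--1830.
\bibitem{Hi02} F. Hiroshima, Self-adjointness of the Pauli-Fierz Hamiltonian for arbitrary values of coupling constants, {\it Ann. Henri Poincar\'e} {\bf 3} (2002), 171--201.
\bibitem{Hi14} F. Hiroshima, Functional integral approach to semi-relativistic Pauli-Fierz models, {\it Adv. Math.} {\bf 259} (2014), 784--840.
\bibitem{Ic} T. Ichinose, Essential selfadjointness of the Weyl quantized relativistic Hamiltonian, {\it Ann. Inst. H. Poincar\'e Phys. Th\'eor.} {\bf 51} (1989), 265--297.
\bibitem{IcW} W. Ichinose, On the essential self-adjointness of the relativistic Hamiltonian of a spinless particle, {\it RIMS K\^oky\^uroku} {\bf 873}.
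\bibitem{KaMa} T. Kato and K. Masuda, Trotter's product formula for nonlinear semigroups generated by the subdifferentials of convex functionals, {\it J. Math. Soc. Japan} {\bf 30} (1978), 169--178.
\bibitem{KM} M. K\"onenberg and O. Matte, The mass shell in the semi-relativistic Pauli-Fierz model, {\it Ann. Henri Poincar\'e} {\bf 15} (2014); arXiv:1204.5123.
\bibitem{KMS} M. K\"onenberg, O. Matte and E. Stockmeyer, Existence of ground states of hydrogen-like atoms in relativistic QED II: The no-pair operator, {\it J. Math. Phys.} {\bf 52} (2011); arXiv:1005.2109.
\bibitem{Ku} V. Ku{\ss}maul, Self-adjointness of the standard model of non-relativistic QED, arXiv:2606.16947.
\bibitem{Ma} O. Matte, Pauli-Fierz type operators with singular electromagnetic potentials on general domains, {\it Math. Phys. Anal. Geom.} {\bf 20} (2017); arXiv:1703.00404.
\bibitem{MS} T. Miyao and H. Spohn, Spectral analysis of the semi-relativistic Pauli-Fierz Hamiltonian, {\it J. Funct. Anal.} {\bf 256} (2009), 2123--2156.
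\bibitem{RS} M. Reed and B. Simon, {\it Methods of Modern Mathematical Physics I}, revised edition, Academic Press, 1980.
\bibitem{Si} B. Simon, Maximal and minimal Schr\"odinger forms, {\it J. Operator Theory} {\bf 1} (1979), 37--47.
\bibitem{St} E. M. Stein, {\it Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.
\end{thebibliography}
\end{document}
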